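\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Gsh}{\Gamma_{\rm shock}}

\title{A Short Proof of the Uniform Convexity of\\
Self-Similar Transonic Shocks for Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the shape of transonic shocks in two-dimensional
self-similar potential flow. Such a shock is a free boundary between a
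constant pseudo-supersonic state and a region in which the flow equation is
elliptic. Chen, Feldman, and Xiang proved that it is strictly convex under six
structural conditions, and that its curvature is positive under four more.
We give a short proof that the curvature is positive under the first six
conditions alone. The proof rests on one separation property of a directional
derivative of the potential, which fails if the shock has a point of negative
or zero curvature.

\medskip\noindent
{\bf Keywords:} transonic shock, free boundary, uniform convexity, potential
flow, self-similar solution, maximum principle, crosscut.

\noindent
{\bf Mathematics Subject Classification:} 35R35, 35M12, 35B50, 35L67, 76H05.
\end{abstract}

\section{Introduction}

This paper concerns the geometry of transonic shocks in self-similar solutions
of the Euler equations for potential flow in the plane. On one side of the
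shock the flow is a known constant state. On the other side it solves a
nonlinear elliptic equation in a domain $\Omega$. The two Rankine-Hugoniot
conditions overdetermine the elliptic problem, so the shock is a free boundary,
and its shape is constrained by the behavior of the solution on the rest of
$\partial\Omega$. The basic examples are the regular reflection of a shock by a
wedge, solved by Chen-Feldman \cite{CF10,CF18}, and the Prandtl-Meyer
reflection off a ramp, solved by Elling-Liu \cite{EL} and Bae-Chen-Feldman
\cite{BCF}; see \cite{CF22} for a survey.

Chen-Feldman-Xiang \cite{CFX} found a framework that covers both examples and
proved that the shock is convex in it, a fact that enters their uniqueness
theory \cite{CFX2}. Their main theorem \cite[Theorem 2.1]{CFX} states that,
under conditions (A1)--(A6) below, the shock is a convex graph whose curvature
vanishes at most at isolated interior points, and there to finite order. A
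second theorem \cite[Theorem 2.3]{CFX} removes these points under further
conditions (A7)--(A10), which involve the derivatives of the potential in all
directions. The proofs use chains of small balls along which a directional
derivative is monotone. Several chains of successively chosen radii are needed
for the first theorem, and an infinite sequence of chains for the second. We
know of no other proof.

Here we obtain both conclusions from (A1)--(A6) by one short argument. Let $w$
be the directional derivative in (A6), and write the shock as the graph of a
function $f$. The key observation is a two-point inequality. If $w$ has a local
maximum at a point of the shock, and is no larger along an arc of the shock
issuing from that point, then the mean of $f''$ over the arc is positive. For a
minimum, the mean is negative. Hence no arc can join such a maximum to such a
minimum. This yields a separation property (Proposition \ref{prop:sep}): a
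path that descends from the shock to a local minimum of $w$ cannot have higher
values of $w$ on both of its sides. A point with $f''>0$ produces a path of
this forbidden kind. So does a point with $f''=0$ on a convex shock, because
$w$ has a saddle of order at least three there.

Several ingredients come from earlier work. The use of $w$, and the idea of
trapping its extrema between a descending path and the boundary, are from
\cite{CFX}. So are two facts about the shock: the sign of the curvature at an
extremum of $w$, and the comparison of $w$ at points with parallel tangents
\cite[\S 3.1]{CFX}. These go back to
\cite[Lemmas 6.1.4, 8.2.4, and 8.2.15]{CF18}; see also \cite{EL}. We derive
both from a single formula for the velocity on the shock. Level sets have long
been used to study the curvature of planar free boundaries
\cite{Acker,Lancaster,CM}. Reading the sign pattern of a solution from its
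leading harmonic polynomial is also classical \cite{HW}; see \cite{CC} for its
use with directional derivatives. What is new here is the separation property,
its one-step proof by the two-point inequality, and its application at points
of zero curvature, which makes (A7)--(A10) unnecessary. The proof quotes only
the strong maximum principle, Hopf's lemma, classical analytic regularity, and
the topology of Jordan domains.

The paper is arranged as follows. In \S\ref{sec:setting}, we formulate the free
boundary problem and state the theorem. In \S\ref{sec:basic}, we prove the
basic properties of solutions. Convexity is proved in \S\ref{sec:convex} and
uniform convexity in \S\ref{sec:uniform}. In \S\ref{sec:appl}, we record the
consequence for the two reflection problems.

As in \cite{CFX}, the shock is called {\it convex} if $\Omega$ is locally
convex along it, which means that $f$ is concave. It is called {\it uniformly
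convex} if, in addition, its curvature vanishes at no interior point.

\section{The Potential Flow Equation and the Free Boundary Problem}
\label{sec:setting}

\subsection{The potential flow equation}

Fix $\gamma>1$ and $\rho_0>0$. In the self-similar variables $\xxi\in\mR^2$,
the pseudo-potential $\varphi$ of a polytropic gas satisfies
${\rm div}(\rho D\varphi)+2\rho=0$. The density $\rho$ and the sound speed $c$
are given by the Bernoulli law:
\begin{equation}\label{bernoulli}
c^2=\rho^{\gamma-1}
=\rho_0^{\gamma-1}-(\gamma-1)\big(\varphi+\tfrac12|D\varphi|^2\big).
\end{equation}
The constant state with density $\rho_0$ and velocity $\vv_0$ has
pseudo-potential $\varphi_0=-\frac12|\xxi-\vv_0|^2$ and sound speed
$c_0=\rho_0^{(\gamma-1)/2}$. After a translation, we may assume that $\vv_0=0$.
In terms of $\phi:=\varphi-\varphi_0$, the equation reads
\begin{equation}\label{eq}
a_{ij}\phi_{ij}=0\quad\mbox{in $\Omega$},\qquad
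a_{ij}:=c^2\delta_{ij}-\varphi_i\varphi_j,
\end{equation}
with summation over repeated indices. It has this form in every orthonormal
coordinate system, and its coefficients are polynomials in
$(\xxi,\phi,D\phi)$. The solution is a {\it constant state} if $\phi$ is affine.

\subsection{The Rankine-Hugoniot conditions}

Let a shock $\Gsh\subset\partial\Omega$ separate $\varphi$ from $\varphi_0$,
and let $\bn$ be its unit normal pointing into $\Omega$. Continuity of the
potential and conservation of mass require
\begin{equation}\label{RH}
\phi=0,\qquad \rho\,D\varphi\cdot\bn=\rho_0\,D\varphi_0\cdot\bn
\qquad\mbox{on $\Gsh$}.
\end{equation}

\subsection{General framework and the main theorem}

We write $\Gamma^0$ for the relative interior of an arc $\Gamma$. Local extrema
are always relative to $\overline\Omega$ and need not be strict. The setting is
that of \cite{CFX}.

\medskip\noindent
{\bf Framework (A).} The domain $\Omega\subset\mR^2$ is bounded by a Jordan
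curve made of finitely many arcs that are $C^{1,\alpha}$ up to their endpoints,
$\alpha\in(0,1)$, with interior angles in $(0,\pi)$ at the corners. The
boundary is the disjoint union of connected sets $\Gsh$, $\Gamma_1$, and
$\Gamma_2$. The shock $\Gsh$ is an arc that contains its endpoints $A\neq B$.
One of $\Gamma_1$ and $\Gamma_2$ may be empty. If $\Gamma_1$ (resp.\ $\Gamma_2$)
is nonempty, it has nonempty relative interior and has $A$ (resp.\ $B$) as an
endpoint.

\medskip
Let $\bt_A$ and $\bt_B$ be the unit tangent vectors at $A$ and $B$ that point
into $\Gsh$, and set
$$
Con:=\{r\bt_A+s\bt_B\,:\,r,s>0\}.
$$

\begin{thm}\label{thm:main}
Let $\Omega$ satisfy Framework {\rm (A)}. Let
$\phi\in C^1(\overline\Omega)\cap C^2(\Omega\cup\Gsh^0)\cap C^3(\Omega)$ solve
\eqref{eq}--\eqref{RH} and not be a constant state. Assume the following{\rm :}
\begin{enumerate}[\rm ({A}1)]
\item $\rho>\rho_0$ and $\phi_{\bn}<0$ on $\Gsh${\rm ;}
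\item $\phi\in C^{1,\alpha_1}(\overline\Omega)$ for some $\alpha_1\in(0,1)${\rm ;}
\item $|D\varphi|^2<c^2$ in $\Omega\cup\Gsh^0${\rm ;}
\item $\Gsh^0$ is a $C^2$ curve{\rm ;}
\item $\bt_A\ne\pm\bt_B$, and $P+Con$ does not meet $\Omega$ for any
$P\in\Gsh${\rm ;}
\item for some unit vector $\ee\in Con$, the function $w:=\phi_\ee$ has one of
these properties{\rm :}
\begin{enumerate}[\rm (i)]
\item $\Gamma_1\neq\emptyset$, $w$ has no local maximum on
$\Gamma_1^0\cup\{A\}$, and $w$ has no local minimum on $\Gamma_2^0${\rm ;}
\item $\Gamma_2\neq\emptyset$, $w$ has no local maximum on
$\Gamma_2^0\cup\{B\}$, and $w$ has no local minimum on $\Gamma_1^0${\rm ;}
\item $w$ has no local minimum on $\Gamma_1\cup\Gamma_2$.
\end{enumerate}
\end{enumerate}
Then, in orthonormal coordinates $(S,T)$ with the $S$--axis along $\ee$, there
is a concave function $f\in C^{1,\alpha}(\mR)$ such that
\begin{equation}\label{graph}
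\Gsh=\{S=f(T),\ T_A\le T\le T_B\},\qquad
\Omega\cap\{T_A<T<T_B\}\subset\{S<f(T)\}.
\end{equation}
Moreover, $f$ is real analytic on $(T_A,T_B)$, and
\begin{equation}\label{uniform}
f''(T)<0\qquad\mbox{for all $T\in(T_A,T_B)$}.
\end{equation}
\end{thm}

\begin{rem}
The hypotheses are those of \cite[Theorem 2.1]{CFX}. That theorem also asserts
that the zeros of $f''$ are locally finite and of finite even order, and that
the shock contains no straight segment. These assertions follow from
\eqref{uniform}, since there are no zeros. Inequality \eqref{uniform} is the
conclusion of \cite[Theorem 2.3]{CFX}, so Theorem \ref{thm:main} contains that
result as well.
\end{rem}

\begin{rem}
The proof uses neither (A2) nor the condition on the corner angles. It uses
(A6) only through the following consequence. Let
$\Sigma:=\partial\Omega\setminus\Gsh^0$, a closed arc from $A$ to $B$. Then
\begin{equation}\label{A6}
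\begin{split}
&\mbox{no local minimum point of $w$ on $\Sigma$ lies strictly between}\\
&\mbox{two local maximum points of $w$ on $\Sigma$.}
\end{split}
\end{equation}
Indeed, such a minimum point $Z$ would lie in $\Gamma_1\cup\Gamma_2$, which is
excluded in case (iii). In case (i), $Z\notin\Gamma_2^0$, so
$Z\in\overline{\Gamma_1}$. The maximum point on the side of $A$ would then lie
in $\Gamma_1^0\cup\{A\}$, which is also excluded. Case (ii) is symmetric.
\end{rem}

\section{Basic Properties of Solutions}\label{sec:basic}

From now on, the hypotheses of Theorem \ref{thm:main} are in force, $w=\phi_\ee$,
and $\nn:=-\bn$ is the outer unit normal on $\Gsh$. By Framework (A) and (A4),
$\Gsh$ is $C^{1,\alpha}$ up to its endpoints.

\subsection{The shock graph and the velocity on the shock}

\begin{lem}\label{lem:graph}
We have $\nn\cdot\ee>0$ on $\Gsh$. For a suitable orientation of the $T$--axis,
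\eqref{graph} holds with $f\in C^{1,\alpha}([T_A,T_B])\cap C^2((T_A,T_B))$, and
\begin{equation}\label{slopes}
f'(T_B)\le f'(T)\le f'(T_A)\qquad\mbox{on $[T_A,T_B]$}.
\end{equation}
\end{lem}

\begin{proof}
By (A5), $\nn\cdot\vv\ge0$ on $\Gsh^0$ for all $\vv\in Con$. By continuity, this
holds on $\Gsh$ for all $\vv\in\overline{Con}$. Since $Con$ is open,
$\nn\cdot\ee>0$. Thus $T$ is strictly monotone along $\Gsh$, and we orient the
axis so that $T_A<T_B$. The shock is then a graph with the stated regularity,
and the inclusion in \eqref{graph} follows from (A5) because $\ee\in Con$.
Finally, $\nn$, $\bt_A$, and $\bt_B$ are positive multiples of $(1,-f'(T))$,
$(f'(T_A),1)$, and $-(f'(T_B),1)$. Hence $\nn\cdot\bt_A\ge0$ and
$\nn\cdot\bt_B\ge0$ give \eqref{slopes}.
\end{proof}

We write $T_P$ for the $T$--coordinate of $P$, and $\Gsh[P,R]$ for the closed
subarc of the shock between $P$ and $R$. The normal, tangent, and curvature are
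$$
\nn=\frac{(1,-f')}{\sqrt{1+f'^2}},\qquad
\bt=\frac{(f',1)}{\sqrt{1+f'^2}},\qquad
\kappa=-\frac{f''}{(1+f'^2)^{3/2}}.
$$
The derivative of $\nn$ with respect to arc length is $\kappa\bt$.

\begin{lem}\label{lem:Q}
There is a real analytic function $Q$ on $(c_0,\infty)$, with $Q>0$ and $Q'>0$,
such that $\xxi\cdot\nn>c_0$ and
\begin{equation}\label{velocity}
D\phi=Q(\xxi\cdot\nn)\,\nn\qquad\mbox{on $\Gsh$}.
\end{equation}
\end{lem}

\begin{proof}
On $\Gsh$ we have $\phi=0$, so $D\phi=q\nn$, where $q>0$ by (A1). Set
$d:=\xxi\cdot\nn=D\varphi_0\cdot\bn$. Then $D\varphi\cdot\bn=d-q$, and
\eqref{RH} gives $q=(1-\rho_0/\rho)d$. In particular, $d>0$. Since
$\varphi=\varphi_0=-\frac12|D\varphi_0|^2$ on $\Gsh$, and the tangential
derivatives of $\varphi$ and $\varphi_0$ agree, \eqref{bernoulli} becomes
$$
\frac{2(\rho^{\gamma-1}-\rho_0^{\gamma-1})}{\gamma-1}
=d^2-(d-q)^2=d^2\Big(1-\frac{\rho_0^2}{\rho^2}\Big).
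$$
With $x:=1-\rho_0^2/\rho^2\in(0,1)$, this reads
$$
d^2=\frac{h(x)}{x},\qquad
h(x):=\frac{2c_0^2}{\gamma-1}\big((1-x)^{-(\gamma-1)/2}-1\big).
$$
Since $h(0)=0$ and $h''>0$, the quotient $h(x)/x$ has positive derivative. It
maps $(0,1)$ onto $(c_0^2,\infty)$. Therefore $x=x(d)$ is analytic on
$(c_0,\infty)$ with $x'(d)>0$, and we take $Q(d):=d\big(1-\sqrt{1-x(d)}\big)$.
\end{proof}

For distinct points $P,R\in\Gsh$, define
$$
K(P,R)=K(R,P):=\frac{f'(T_R)-f'(T_P)}{T_R-T_P}.
$$
In this notation, \eqref{slopes} says that
\begin{equation}\label{ends}
K(P,A)\le0,\qquad K(P,B)\le0\qquad\mbox{for all $P\in\Gsh^0$}.
\end{equation}

\begin{lem}\label{lem:parallel}
Let $P\in\Gsh^0$ and $R\in\Gsh\setminus\{P\}$ satisfy $f''(T_P)\ne0$ and
$f''(T_P)K(P,R)\le0$. Then there is $Y\in\Gsh[P,R]\setminus\{P\}$ such that
$f'(T_Y)=f'(T_P)$ and $w(Y)-w(P)$ is nonzero with the sign of $f''(T_P)$.
\end{lem}

\begin{proof}
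The function $K(P,\cdot)$ is continuous and tends to $f''(T_P)$ at $P$, so it
has a first zero $Y$ on the way from $P$ to $R$. Then $f'(T_Y)=f'(T_P)$, and
$$
\big[f-Tf'\big]_{T=T_P}^{T=T_Y}
=\int_{T_P}^{T_Y}\big(f'(T)-f'(T_P)\big)\,dT
$$
is nonzero with the sign of $f''(T_P)$, whether $T_Y>T_P$ or $T_Y<T_P$. By
\eqref{velocity},
$$
w=\frac{1}{\sqrt{1+f'^2}}\;Q\Big(\frac{f-Tf'}{\sqrt{1+f'^2}}\Big)
\qquad\mbox{on $\Gsh$}.
$$
For fixed $f'$, this is strictly increasing in $f-Tf'$.
\end{proof}

\subsection{Real analyticity and the local extrema of $w$}

We use the following classical result. {\it Let $\Gamma$ be a relatively open
$C^2$ arc of $\partial\Omega$. Let $u\in C^2(\Omega\cup\Gamma)$ satisfy
$F(\xxi,u,Du,D^2u)=0$ in $\Omega$, and $u=0$ and $G(\xxi,Du)=0$ on $\Gamma$.
Assume that $F$ and $G$ are real analytic near the arguments that occur, that
$F$ is elliptic at $u$ in $\Omega\cup\Gamma$, and that $u_\nn\neq0$ and
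$D_\pp G(\xxi,Du)\cdot\nn\ne0$ on $\Gamma$. Then $\Gamma$ is real analytic, and
$u$ is real analytic in $\Omega$ and extends analytically across $\Gamma$.}
The assertion on $\Gamma$ is \cite[Theorem 2]{KN}, and the assertion on $u$
then follows from \cite{Morrey}.

By Lemma \ref{lem:Q}, this result applies to $\phi$ and $\Gsh^0$ with
$G(\xxi,\pp)=|\pp|-Q(\xxi\cdot\pp/|\pp|)$. Indeed, the second term is
homogeneous of degree zero in $\pp$, so $D_\pp G\cdot\nn=1$ on $\Gsh^0$. Thus
$f$ is analytic on $(T_A,T_B)$, and $\phi$ is analytic in $\Omega\cup\Gsh^0$.

By \eqref{eq}, the Hessian of $\phi$ is a linear function of $Dw$:
\begin{equation}\label{hessian}
\phi_{SS}=w_S,\qquad \phi_{ST}=w_T,\qquad
\phi_{TT}=-\frac{a_{11}w_S+2a_{12}w_T}{a_{22}}.
\end{equation}
Differentiating \eqref{eq} in $S$ and using \eqref{hessian}, we obtain
\begin{equation}\label{eqw}
a_{ij}w_{ij}+b_iw_i=0\qquad\mbox{in $\Omega$}.
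\end{equation}
The coefficients are continuous in $\Omega\cup\Gsh^0$, and $(a_{ij})$ is
positive definite there by (A3). Moreover,
\begin{equation}\label{nonconstant}
\mbox{$w$ is not constant on any nonempty open subset of $\Omega$.}
\end{equation}
Otherwise, $D^2\phi$ would vanish on that subset by \eqref{hessian}, and $\phi$
would be affine in $\Omega$ by analyticity.

\begin{lem}\label{lem:V}
On $\Gsh^0$ we have $Dw=\kappa\VV$, where $\VV$ is a continuous vector field
that is nowhere zero and nowhere a positive multiple of $\nn$.
\end{lem}

\begin{proof}
Differentiating \eqref{velocity} with respect to arc length gives
$D^2\phi\,\bt=\kappa\big(Q\bt+Q'(\xxi\cdot\bt)\nn\big)$, where $Q$ and $Q'$ are
evaluated at $\xxi\cdot\nn$. Since $a_{ij}n_in_j>0$, a symmetric matrix $H$ is
determined linearly by $H\bt$ and $a_{ij}H_{ij}$. Hence $D^2\phi=\kappa H$,
where $H$ is the continuous symmetric matrix field defined by
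$$
H\bt=Q\bt+Q'(\xxi\cdot\bt)\nn,\qquad a_{ij}H_{ij}=0.
$$
Now $\bt\cdot H\bt=Q>0$ and $(a_{ij})$ is positive definite, so $\det H<0$.
Therefore $\VV:=H\ee$ is nonzero, and $Dw=\kappa\VV$. If $\VV=\mu\nn$ at some
point, then
$$
0<\nn\cdot\ee=\mu\,\nn\cdot H^{-1}\nn=\mu\,\frac{\bt\cdot H\bt}{\det H},
$$
so that $\mu<0$.
\end{proof}

We can now prove the two-point inequality.

\begin{lem}\label{lem:two-point}
The function $w$ has no local extremum in $\Omega$. Moreover, let
$P\in\Gsh^0$ and $R\in\Gsh\setminus\{P\}$.
\begin{enumerate}[\rm (i)]
\item If $P$ is a local maximum point of $w$ and $w\le w(P)$ on $\Gsh[P,R]$,
then $K(P,R)>0$.
\item If $P$ is a local minimum point of $w$ and $w\ge w(P)$ on $\Gsh[P,R]$,
then $K(P,R)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eqw}, \eqref{nonconstant}, and the
strong maximum principle \cite[Theorem 3.5]{GT}. In case (i), it follows that
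$w<w(P)$ in $\Omega$ near $P$. We have $w_{\bt}(P)=0$, and Hopf's lemma
\cite[Lemma 3.4]{GT} gives $w_\nn(P)>0$. Thus $\kappa\VV$ is a positive
multiple of $\nn$ at $P$. By Lemma \ref{lem:V}, $\kappa(P)<0$, that is,
$f''(T_P)>0$. If $K(P,R)\le0$, Lemma \ref{lem:parallel} would give a point of
$\Gsh[P,R]$ at which $w>w(P)$. This proves (i).

In case (ii), $w_\nn(P)<0$, and hence $f''(T_P)<0$. If $K(P,R)\ge0$, Lemma
\ref{lem:parallel} would give a point of $\Gsh[P,R]$ at which $w<w(P)$.
\end{proof}

\subsection{Descending crosscuts}

A {\it crosscut} is a simple arc $L$ that joins two distinct points of
$\partial\Omega$ and otherwise lies in $\Omega$. We use two standard facts
about Jordan domains \cite[Chapters V--VI]{Newman}. First, there is a
homeomorphism of $\overline\Omega$ onto the closed unit disk that maps
$\partial\Omega$ onto the circle. Second, $\Omega\setminus L$ has exactly two
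components $D_1$ and $D_2$, the {\it sides} of $L$, and
$\partial D_j=L\cup\Lambda_j$, where $\Lambda_1$ and $\Lambda_2$ are the two
open arcs of $\partial\Omega\setminus L$.

In particular,
$\overline{D_j}\setminus L=\overline\Omega\setminus\overline{D_{3-j}}$ is
relatively open in $\overline\Omega$. Together with the first assertion of
Lemma \ref{lem:two-point}, this shows that
\begin{equation}\label{trap}
\begin{split}
&\mbox{a maximum (resp.\ minimum) point of $w$ over $\overline{D_j}$ that is
not on $L$}\\
&\mbox{is a local maximum (resp.\ minimum) point of $w$ and lies on
$\Lambda_j$.}
\end{split}
\end{equation}

\begin{lem}\label{lem:descent}
Suppose that $P\in\Gsh^0$ is not a local minimum point of $w$. Let
$\lambda\ge w(P)$, and let $\sigma=[P,X]$ be a straight segment with
$X\neq P$ and $\sigma\setminus\{P\}\subset\Omega\cap\{w<\lambda\}$. Then there
is a crosscut $L$ from $P$ to a local minimum point $Z$ of $w$ such that $L$
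coincides with $\sigma$ near $P$, $w(Z)<w(P)$, and $w(Z)\le w\le\lambda$ on $L$.
\end{lem}

\begin{proof}
Let $U$ be the component of $\overline\Omega\cap\{w<\lambda\}$ that contains
$\sigma\setminus\{P\}$. Since $\overline\Omega$ is locally connected, $U$ is
relatively open and $w=\lambda$ on $\overline U\setminus U$. Hence every
minimum point of $w$ over $\overline U$ lies in $U$ and is a local minimum
point. Let $Z$ be one of them. Then $Z\in\partial\Omega$ by Lemma
\ref{lem:two-point}. Also $w(Z)<w(P)$, because $P\in\overline U$ is not a local
minimum point.

There is a simple arc in $U$ from $Z$ to $X$ that meets $\partial\Omega$ only
at $Z$. To see this, identify $\overline\Omega$ with the closed disk and join
the two points by a polygonal path in $U$. Contract the path slightly toward
the center, reconnect its ends radially, and delete any loops. We obtain $L$ by
following this arc from $Z$ until it first meets $\sigma$, and then following
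$\sigma$ to $P$. The bounds on $w$ hold because $L\subset\overline U$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Convexity}\label{sec:convex}

There are two steps. We first prove the separation property, and then show that
it fails if $f''$ is positive somewhere.

\subsection{Step 1: The separation property}

\begin{prop}\label{prop:sep}
Let $L$ be a crosscut from $P\in\Gsh^0$ to a local minimum point $Z$ of $w$,
with $w(Z)=\min_Lw$. Then $w\le\max_Lw$ on the closure of at least one side of
$L$.
\end{prop}

\begin{proof}
Suppose not. For $j=1,2$, let $M_j$ be a maximum point of $w$ over
$\overline{D_j}$. Then $w(M_j)>\max_Lw$. By \eqref{trap}, $M_j$ is a local
maximum point on $\Lambda_j$.

\smallskip
{\it Case 1: $Z\in\Gsh^0$.} Label the sides so that
$\overline{\Lambda_1}=\Gsh[P,Z]\subset\Gsh^0$. Let $N$ be a minimum point of $w$
over $\overline{D_1}$, taking $N=Z$ if possible. If $N\neq Z$, then
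$w(N)<\min_Lw$, and \eqref{trap} applies. In either case, $N$ is a local
minimum point on $\overline{\Lambda_1}$, and $N\ne M_1$. Since
$w(N)\le w\le w(M_1)$ on $\Gsh[N,M_1]$, Lemma \ref{lem:two-point} gives both
$K(M_1,N)>0$ and $K(N,M_1)<0$. This is impossible, as $K$ is symmetric.

\smallskip
{\it Case 2: $Z\in\Sigma$.} Label the sides so that
$\Gsh[A,P]\subset\overline{\Lambda_1}$ and
$\Gsh[P,B]\subset\overline{\Lambda_2}$. If $M_1\in\Gsh^0$, then $M_1$ lies
between $A$ and $P$, and $w\le w(M_1)$ on $\Gsh[M_1,A]$. Lemma
\ref{lem:two-point}(i) then gives $K(M_1,A)>0$, contrary to \eqref{ends}. Hence
$M_1\in\Sigma$, and in the same way $M_2\in\Sigma$. Since $M_j\in\Lambda_j$,
the point $Z$ lies strictly between $M_1$ and $M_2$ on $\Sigma$. This
contradicts \eqref{A6}.
\end{proof}

\subsection{Step 2: The inequality $f''\le0$}

Suppose that $f''(T_{P_0})>0$ at some $P_0\in\Gsh^0$. By \eqref{ends}, Lemma
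\ref{lem:parallel} applies at $P_0$ with $R=A$ and with $R=B$. It gives points
$P_\pm\in\Gsh$ such that
$$
T_{P_-}<T_{P_0}<T_{P_+},\qquad f'(T_{P_-})=f'(T_{P_+}),\qquad w(P_\pm)>w(P_0).
$$
Let $P$ minimize $w$ over $\Gsh[P_-,P_+]$. Then $w(P)<w(P_\pm)$, so $P$ lies
strictly between $P_-$ and $P_+$. It is not a local minimum point of $w$:
otherwise, Lemma \ref{lem:two-point}(ii) would give
$f'(T_{P_-})>f'(T_P)>f'(T_{P_+})$.

Choose $\lambda$ with $w(P)<\lambda<\min\{w(P_-),w(P_+)\}$. Apply Lemma
\ref{lem:descent} to a short segment of the inner normal at $P$. The endpoint
$Z$ of the resulting crosscut $L$ satisfies $w(Z)<w(P)$, so
$Z\notin\Gsh[P_-,P_+]$. Hence one of $P_\pm$ lies on $\Lambda_1$ and the other
on $\Lambda_2$. Since $w(P_\pm)>\lambda\ge\max_Lw$, this contradicts
Proposition \ref{prop:sep}.

Thus $f''\le0$ on $(T_A,T_B)$. Extending $f$ by its tangent lines at $T_A$ and
$T_B$, we obtain a concave function in $C^{1,\alpha}(\mR)$.

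\section{Proof of Theorem \ref{thm:main}: Uniform Convexity}\label{sec:uniform}

We now know that $\kappa\ge0$ on $\Gsh^0$. It remains to exclude the zeros of
$\kappa$. We first describe $w$ near such a zero.

\begin{lem}\label{lem:saddle}
Suppose that $\kappa(P)=0$ at $P\in\Gsh^0$. Then there are three straight
segments $\sigma_1,\sigma_2,\sigma_3$ from $P$ into $\Omega$, transversal to
$\Gsh$ and in this angular order, such that $w>w(P)$ on
$(\sigma_1\cup\sigma_3)\setminus\{P\}$ and $w<w(P)$ on $\sigma_2\setminus\{P\}$.
\end{lem}

\begin{proof}
Choose affine coordinates $\xxi=P+x\mathbf{t}+y\mathbf{m}$ in which
$a_{ij}(P)\partial_{ij}=\partial_x^2+\partial_y^2$. After an orthogonal change
of $(x,y)$, we may assume that $\mathbf{t}$ is tangent to $\Gsh$ at $P$ and
$\mathbf{m}\cdot\nn(P)<0$. Write $z=x+iy=re^{i\theta}$.

By analyticity and \eqref{nonconstant}, $w-w(P)=W+O(r^{k+1})$, where
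$W\not\equiv0$ is a homogeneous polynomial of some degree $k$, and the
expansion can be differentiated. Since $Dw(P)=0$ by Lemma \ref{lem:V}, we have
$k\ge2$. The terms of degree $k-2$ in \eqref{eqw} show that $W$ is harmonic.
Thus $W={\rm Im}(\omega z^k)$ for some $\omega\in\mathbb{C}\setminus\{0\}$.

On $\Gsh$ we have $y=O(x^2)$. With
$\zeta:=\VV\cdot\mathbf{m}+i\,\VV\cdot\mathbf{t}$, Lemma \ref{lem:V} gives
$$
\kappa\,\zeta=w_y+iw_x=k\,\omega\,x^{k-1}+O(|x|^k)\qquad\mbox{on $\Gsh$ near $P$}.
$$
The function $\zeta$ is continuous and nonzero, so $\kappa/x^{k-1}$ tends to
$k\omega/\zeta(P)\neq0$ as $x\to0$. Since $\kappa\ge0$ on both sides of $P$, the
integer $k$ is odd and this limit is positive. Hence $k\ge3$, and $\omega$ is a
positive multiple of $\zeta(P)$. Furthermore, $\zeta(P)$ is not a negative real
number, because $\VV(P)$ is not a positive multiple of $\nn(P)$. Therefore
$$
W=|\omega|\,r^k\sin(k\theta+\beta)\qquad\mbox{with $k\ge3$ and $|\beta|<\pi$}.
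$$
As $\theta$ runs through $(0,\pi)$, the phase $k\theta+\beta$ runs through an
open interval that contains $[\pi,2\pi]$. So there are angles
$0<\theta_1<\theta_2<\theta_3<\pi$ at which $W$ has the signs $+,-,+$. Short
segments in these three directions have the required properties.
\end{proof}

\begin{proof}[Proof of \eqref{uniform}]
Suppose that $\kappa(P)=0$ at some $P\in\Gsh^0$, and take the segments from
Lemma \ref{lem:saddle}. Then $P$ is not a local minimum point of $w$. Lemma
\ref{lem:descent}, with $\sigma=\sigma_2$ and $\lambda=w(P)$, gives a crosscut
$L$ as in Proposition \ref{prop:sep}, with $\max_Lw=w(P)$.

In a small disk $\mathcal{B}$ centered at $P$, the crosscut coincides with
$\sigma_2$. Thus $(\Omega\cap\mathcal{B})\setminus L$ has two components, one
meeting $\sigma_1$ and the other meeting $\sigma_3$. Both sides of $L$ have $P$
on their boundary, so each side contains one of these components. Hence $w$
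exceeds $\max_Lw$ somewhere on each side, contrary to Proposition
\ref{prop:sep}. This proves \eqref{uniform} and completes the proof of Theorem
\ref{thm:main}.
\end{proof}

\section{Application to the Two Reflection Problems}\label{sec:appl}

In \cite[\S 7]{CFX}, Framework (A) and (A1)--(A6) are verified for the
admissible solutions of the regular shock reflection-diffraction problem and of
the Prandtl-Meyer reflection problem. In both problems, $\ee$ is the normal to
the wedge, and case (iii) of (A6) holds. By Theorem \ref{thm:main}, this
verification already implies that the curved shock is uniformly convex. The
further verification of (A7)--(A10) made there is not needed, and in particular
no separate analysis is required where the shock meets the symmetry axis.

\end{document}
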